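\documentclass[a4paper,10pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint,mathrsfs}
\usepackage[left=3.1cm,right=3.1cm,top=4cm,bottom=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Leb}{\mathscr{L}^{n}}
\newcommand{\wstar}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mm}{\mathbb{M}}
\DeclareMathOperator{\BV}{BV}
\newcommand{\runin}[1]{\par\bigskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of partial regularity]{A short proof of partial regularity for higher order\\ quasiconvex problems of $(1,q)$ growth}
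\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\varepsilon$-regularity theorem announced by Gmeineder and Kristensen for relaxed minimizers of strongly quasiconvex integrals
$$
u\mapsto\int_{\Omega}F(\nabla^{k}u)\dd x
$$
of $(1,q)$ growth, for every order $k$ and all $1\leq q<\frac{n}{n-1}$. It rests on a single comparison, between a minimizing sequence and its mollification at a scale that shrinks to zero on one sphere.
\end{abstract}

\maketitle

When an integrand grows faster from above than from below, minimizing sequences can leave the space on which the energy is defined. Following \textsc{Marcellini} \cite{Ma}, one then minimizes a relaxed functional. In general no formula for this functional is known, and regularity proofs spend much of their effort on recovering for it the tools that are available for an integral.

For integrals of order $k$ with linear growth from below, \textsc{Gmeineder \& Kristensen} \cite[Theorem 2]{GK2} announced that relaxed minimizers are partially regular. The purpose of this note is to prove their theorem without developing any theory of the relaxed functional. We first describe the problem, then state the theorem and discuss earlier work, and then give the proof.

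\runin{The relaxed problem and its minimizing sequences.}
Let $n\geq2$ and $N,k\geq1$, and let $\Omega\Subset\Omega'$ be bounded domains in $\Rn$, with $\Omega$ smooth. We write $\mm=\odot^{k}(\Rn,\RN)$ for the symmetric $k$-linear maps from $\Rn$ to $\RN$, with the euclidean norm. Target spaces are omitted from the notation, and $B_r=B_r(0)$. Let $F\colon\mm\to\R$ be continuous and of \textit{$(1,q)$ growth}:
\begin{equation}\label{growth}
c_{1}|z|-c_{2}\leq F(z)\leq c_{3}(1+|z|)^{q}\qquad\text{for all }z\in\mm,
\end{equation}
with constants $c_i>0$. Given $g\in\WW^{k,q}(\Rn)$, put $\F_g[u]=\int_{\Omega'}F(\nabla^ku)\dd x$ if $u\in\WW^{k,q}(\Omega')$ and $u=g$ off $\Omega$, and $\F_g[u]=\infty$ for all other $u\in\BV^k(\Omega')$. The \textit{relaxed functional} is
$$
\overline{\F}_g[u]=\inf\Bigl\{\liminf_{j\to\infty}\F_g[u_j]\colon\ u_j\wstar u\text{ in }\BV^k(\Omega')\Bigr\}.
$$
Here $\BV^k$ consists of the $\WW^{k-1,1}$ maps whose $k$-th derivative $D^ku$ is a bounded measure, and $u_j\wstar u$ means that $u_j\to u$ in $\WW^{k-1,1}$ while the total variations of $D^ku_j$ stay bounded.

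We call a sequence $(u_j)$ in $\WW^{k,q}(U)$ \textit{minimizing on $U$ with limit $u$} if $u_j\wstar u$ in $\BV^k(U)$ and there are numbers $\omega_j\to0$ such that
\begin{equation}\label{min}
\int_U\bigl(F(\nabla^ku_j+\nabla^k\varphi)-F(\nabla^ku_j)\bigr)\dd x\geq-\omega_j\qquad\text{for all }\varphi\in\WW^{k,q}_0(U).
\end{equation}
This property is preserved by passing to subsequences, by restricting to smaller open sets, and by the rescaling $u\mapsto s^{-k}u(x_0+s\,\cdot\,)$. It is all that we shall use about relaxed minimizers.

\begin{proposition}\label{sequence}
Every minimizer $\bar u$ of $\overline{\F}_g$ is the limit of a sequence that is minimizing on $\Omega$.
\end{proposition}

\begin{proof}
The number $I=\inf\F_g$ is finite, and $\overline{\F}_g[\bar u]\leq I$ because $\overline{\F}_g\leq\F_g$. So for each $j$ there is a map $u_j$ with $\F_g[u_j]<I+1/j$ and $\|u_j-\bar u\|_{\WW^{k-1,1}}<1/j$. Then \eqref{min} holds with $\omega_j=1/j$, and $(\nabla^ku_j)$ is bounded in $\LL^1$ by \eqref{growth}.
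\end{proof}

\runin{Partial regularity of minimizers.}
Let $E(z)=\sqrt{1+|z|^2}-1$. One calls $F$ \textit{strongly quasiconvex} if, for some $\ell>0$,
\begin{equation}\label{sqc}
\int_{\Rn}\bigl(F(a+\nabla^k\varphi)-F(a)\bigr)\dd x\geq\ell\int_{\Rn}\bigl(E(a+\nabla^k\varphi)-E(a)\bigr)\dd x
\end{equation}
whenever $a\in\mm$ and $\varphi\in\CC_c^\infty(\Rn)$. For an $\mm$-valued measure with Lebesgue decomposition $\nu=f\Leb+\nu_s$ we define the measure $E(\nu)=E(f)\Leb+|\nu_s|$. Functions are identified with measures in the usual way, and $(\nu)_B=\fint_B\nu=\nu(B)/\Leb(B)$.

\begin{theorem}[announced in \cite{GK2}]\label{main}
Suppose that
\begin{itemize}
\item[(H1)] $F\in\CC^{2,1}_{\mathrm{loc}}(\mm)$,
\item[(H2)] $F$ satisfies \eqref{growth} with $1\leq q<\frac{n}{n-1}$,
\item[(H3)] $F$ satisfies \eqref{sqc}.
\end{itemize}
Given $m>0$, there is $\varepsilon_m>0$, depending only on $m,n,N,k$ and the data in {\rm(H1)--(H3)}, such that the following holds. If $\bar u$ minimizes $\overline{\F}_g$ and a ball $B=B_r(x_0)\subset\Omega$ satisfies
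\begin{equation}\label{small}
|(D^k\bar u)_B|<m,\qquad\fint_BE\bigl(D^k\bar u-(D^k\bar u)_B\bigr)<\varepsilon_m,
\end{equation}
then $\bar u\in\CC^{k+1,\alpha}_{\mathrm{loc}}(B_{r/2}(x_0))$ for every $\alpha<1$. Consequently, outside a relatively closed $\Leb$-null subset of $\Omega$, the map $\bar u$ is locally $\CC^{k+1,\alpha}$ for every $\alpha<1$.
\end{theorem}

Two conventions need a comment. In \cite{GK2} condition \eqref{small} is printed with $D\bar u$, which stands for the $k$-th derivative. Also, $\mm$ is given the operator norm there. For $k=N=1$ this is the euclidean norm. In all other cases the norm in $E$ has to be read as euclidean, since otherwise no integrand would satisfy both (H1) and (H3). Indeed, for unit vectors $b,b'$, orthogonal if $k=1$, the operator norm of $b\otimes e_1^{\otimes k}+t\,b'\otimes e_2^{\otimes k}$ is $\max\{1,|t|\}$. So $F-\ell E$ would have a concave corner on a line along which quasiconvex functions are convex.

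Partial regularity under quasiconvexity goes back to \textsc{Evans} \cite{Ev}. For $(p,q)$ growth with $p>1$, \textsc{Schmidt} \cite{Schmidt} treated relaxed minimizers and \textsc{Schemm} \cite{Schemm} treated higher order integrals. Theorem \ref{main} was proved for $k=q=1$ in \cite{GK1}. For $q=1$, \textsc{Irving, Li \& Rai\c{t}\u{a}} \cite{ILR} obtain partial regularity for constant rank operators of any order. The closest work is that of \textsc{Gmeineder \& Kristensen} \cite{GK3}, who reach the full range of $q$ for $k=1$ and smooth $F$. They also allow signed integrands, local minimizers and $p>1$, which we do not pursue. They study the relaxed functional on subdomains, derive an Euler--Lagrange system and a Caccioppoli inequality of the second kind for its minimizers, and compare with solutions of linear boundary value problems on suitably chosen balls. We know of no published proof for $k\geq2$ and $q>1$.

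Here these steps are replaced by one estimate, Proposition \ref{comparison}, which bounds the excess of the \textit{sequence} in terms of its \textit{limit}. We apply it twice. At a fixed mollification scale it allows us to linearize \eqref{min} directly, and at a small scale it gives the excess decay. No hole filling, harmonic approximation lemma or boundary value problem is needed, nor any semicontinuity theorem for $F$. The Euler--Lagrange system appears only after $\bar u$ is known to be $\CC^k$.

Several ingredients are borrowed. Smoothing that preserves traces and gains integrability below the exponent $\frac{n}{n-1}$ is due to \textsc{Fonseca \& Mal\'y} \cite{FM}, and competitors of this kind are central in \cite{Schmidt,GK3}. Our operator is a mollifier with variable step in the spirit of \textsc{Burenkov} \cite{Bu}. Playing quasiconvexity against minimality is the idea of \cite{Ev}, and the estimates for shifted integrands follow \cite{AF,GK1}. That a mollified minimizer almost solves a linear system was used for convex integrands by \textsc{Anzellotti \& Giaquinta} \cite{AG}, and earlier for currents by \textsc{Schoen \& Simon} \cite{SS}. As noted in \cite{Gm}, the reliance of \cite{AG} on Jensen's inequality is an obstacle in the quasiconvex case. Below, Jensen's inequality is applied only to $E$.

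\runin{Standard estimates.}
From now on we assume (H1)--(H3) and fix $m>0$. Note that $q<2$. We put
$$
p=\tfrac12\bigl(q+\tfrac{n}{n-1}\bigr)>q,\qquad\sigma=1-n+\tfrac np\in(0,1).
$$
Constants $c$ depend only on $m,n,N,k,q,c_i,\ell$ and the $\CC^{2,1}$ norm of $F$ on $\{|z|\leq m+4\}$.

The function $E$, which we also use for real arguments, is convex and $1$-Lipschitz, and for $t\geq1$
\begin{equation}\label{E}
E(z)\leq\min\{|z|,|z|^2\}\leq3E(z),\quad E(tz)\leq t^2E(z),\quad E(z+w)\leq2E(z)+2E(w).
\end{equation}
Jensen's inequality gives
\begin{equation}\label{jensen}
E\Bigl(\fint_B|\nu|\Bigr)\leq e:=\fint_BE(\nu),\qquad\text{and so}\qquad\fint_B|\nu|\leq\sqrt{3e}\quad\text{if }e\leq1.
\end{equation}
We use two textbook facts about measures and $\BV$ (see \cite{AFP}). First, $\nu\mapsto\int_BE(\nu)$ is weak$^\ast$ lower semicontinuous on open balls. Second, by Poincar\'e's inequality, for $v\in\BV^k(B_s)$ there is a polynomial $P$ of degree less than $k$ with $\|v-P\|_{\LL^1(B_s)}\leq cs^k|D^kv|(B_s)$.

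From linear theory we need only the interior Schauder estimate (see \cite[Chapter 6]{Mo}). Let $B'\Subset B$ be concentric balls, $0<\alpha<1$ and $\lambda>0$. Let $\mathbb A\in\CC^{0,\alpha}(\overline B)$ be a field of bilinear forms on $\mm$ with $\mathbb A[\zeta,\zeta]\geq\lambda|\zeta|^2$ for all \textit{rank-one} tensors $\zeta=b\otimes\xi^{\otimes k}$, where $b\in\RN$ and $\xi\in\Rn$. If $w\in\CC^{k,\alpha}(\overline B)$ and $f\in\CC^{0,\alpha}(\overline B)$ satisfy $\int\mathbb A[\nabla^kw,\nabla^k\varphi]\dd x=\int f\cdot\nabla^k\varphi\dd x$ for all $\varphi\in\CC_c^\infty(B)$, then
\begin{equation}\label{schauder}
\|w\|_{\CC^{k,\alpha}(B')}\leq C\bigl(\|w\|_{\LL^1(B)}+\|f\|_{\CC^{0,\alpha}(B)}\bigr),
\end{equation}
where $C$ depends only on $n,N,k,\alpha,\lambda$, the radii and a bound for $\|\mathbb A\|_{\CC^{0,\alpha}}$.

Finally, let $F_a(z)=F(a+z)-F(a)-F'(a)[z]$. Since $\int\nabla^k\varphi\dd x=0$, we may replace $F$ by $F_a(\,\cdot-a)$ in \eqref{min}.

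\begin{lemma}\label{shift}
Let $a,z,w\in\mm$ with $|a|\leq m+2$ and $|w|\leq1$, let $\zeta$ be rank-one, and let $\varphi\in\WW_0^{k,q}(B_3)$. Then
\begin{gather}
|F_a(z)|\leq c\bigl(E(z)+E(z)^q\bigr)\leq c|z|^2,\label{upper}\\
\int_{B_3}E(\nabla^k\varphi)\dd x\leq c\int_{B_3}F_a(\nabla^k\varphi)\dd x,\label{lower}\\
|\zeta|^2\leq cF''(a)[\zeta,\zeta],\qquad|F'(z)|\leq c(1+|z|),\label{LH}\\
\bigl|F_a(z+w)-F_a(z)-F''(a)[z,w]\bigr|\leq c\bigl(E(z)+|w|\bigr)|w|.\label{taylor}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{upper}, use Taylor's formula if $|z|\leq1$ and \eqref{growth} otherwise, together with \eqref{E} and $1\leq q<2$.

Since $E''$ is positive definite, the shifted function $E_a$ satisfies $E_a(z)\geq|z|^2/c$ for $|z|\leq1$. By convexity, $E_a(z)\geq|z|/c$ for $|z|\geq1$. Thus \eqref{sqc} gives \eqref{lower} for $\varphi\in\CC_c^\infty$, and the general case follows by density and \eqref{growth}.

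Inserting $t\varphi$ in \eqref{lower} and letting $t\to0$ gives $\int|\nabla^k\varphi|^2\leq c\int F''(a)[\nabla^k\varphi,\nabla^k\varphi]$ for $\varphi\in\CC_c^\infty$. The choice $\varphi=j^{-k}\chi(x)\sin(j\xi\cdot x)b$, with a cut-off $\chi$ and $j\to\infty$, yields the first part of \eqref{LH}. As $m$ is arbitrary, $F$ is convex on every line with rank-one direction. So for $|\zeta|=1$ and $t=1+|z|$,
$$
\pm F'(z)[\zeta]\leq t^{-1}\bigl(F(z\pm t\zeta)-F(z)\bigr)\leq ct^{q-1}\leq ct.
$$
Rank-one tensors span $\mm$, so the second part follows.

The left side of \eqref{taylor} is at most $|w|\sup_{0\leq t\leq1}|F_a'(z+tw)-F''(a)z|$. This supremum is at most $c(|z|^2+|w|)$ if $|z|\leq1$, by (H1), and at most $c|z|$ otherwise, by \eqref{LH}.
\end{proof}

\runin{Mollification around a sphere.}
Fix an even function $\rho\in\CC_c^\infty(B_1)$, not necessarily nonnegative, with $\int\rho P\dd y=P(0)$ for all polynomials $P$ of degree less than $k$. (Take a bump function $\chi\geq0$, represent $P\mapsto P(0)$ by a polynomial $Q$ in the inner product $\int\chi PQ\dd y$, and let $\rho$ be the even part of $\chi Q$.) We write $v^h$ for the convolution of a map or measure $v$ with $h^{-n}\rho(\cdot/h)$. Fix also a smooth odd function $\theta$ on $\R$ with $0\leq\theta'\leq\frac12$, $\theta(t)=t/2$ on $[0,1]$ and $\theta=1$ on $[3,\infty)$.

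For $0<h\leq\frac18$ and $1<r<2$ define
$$
\delta(x)=h\,\theta\Bigl(\frac{|x|-r}{h}\Bigr),\qquad T_rv(x)=\int_{B_1}\rho(y)\,v\bigl(x+\delta(x)y\bigr)\dd y\quad(x\in B_3).
$$
Outside the shell $S_r=\{x\colon||x|-r|<3h\}\subset B_{5/2}\setminus B_{1/2}$ we have $\delta=\pm h$, and hence $T_rv=v^h$. The function $\delta$ is smooth on $\Rn$, is $\frac12$-Lipschitz, and vanishes exactly on $\partial B_r$. The operator $T_r$ is linear and fixes polynomials of degree less than $k$.

\begin{lemma}\label{smoothing}
Let $v\in\BV^k(B_4)$. The following hold with constants independent of $h$ and $r$.
\begin{itemize}
\item[(a)] $T_rv$ is smooth on $B_3\setminus\partial B_r$. There, with $B^x=B_{|\delta(x)|}(x)$,
$$
|\nabla^iT_rv(x)|\leq c|\delta(x)|^{-i}\fint_{B^x}|v|\dd y\qquad(0\leq i\leq k).
$$
\item[(b)] If $v\in\WW^{k,q}(B_4)$, then $T_rv\in\WW^{k,q}(B_3)$ and $T_rv-v\in\WW^{k,q}_0(B_r)$.
\item[(c)] The quantity $\Lambda(v,r)=\|E(\nabla^kT_rv)\|_{\LL^p(S_r\setminus\partial B_r)}$ satisfies
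$$
\int_1^2\Lambda(v,r)\dd r\leq ch^\sigma\int_{B_4}E(D^kv).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Off $\partial B_r$ the operator $T_r$ has the smooth kernel $K(x,y)=|\delta(x)|^{-n}\rho((y-x)/\delta(x))$, supported in $y\in B^x$. For $1\leq i\leq k$ we have $|\nabla^i\delta|\leq ch^{1-i}\leq c|\delta|^{1-i}$. The chain rule therefore gives $|\nabla_x^iK(x,y)|\leq c|\delta(x)|^{-n-i}$.

(b) For $|y|\leq1$ the map $x\mapsto x+\delta(x)y$ is a diffeomorphism of $\Rn$ taking $B_3$ into $B_4$. Its Jacobian is at least $\frac12$ and its derivatives are bounded uniformly in $y$. Hence, for fixed $h$, the operator $T_r$ is bounded from $\WW^{k,q}(B_4)$ to $\WW^{k,q}(B_3)$, and by density we may assume $v\in\CC^\infty(\overline{B_4})$. Then $T_rv$ is smooth, and $T_rv-v=O(|\delta|^k)$ by Taylor's formula and the choice of $\rho$. So $T_rv-v$ vanishes on $\partial B_r$ together with its derivatives of order less than $k$.

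(c) Put $\mu=E(D^kv)$ and let $x\in S_r\setminus\partial B_r$. Apply (a) to $v-P$, with $P$ the polynomial from Poincar\'e's inequality on $B^x$. This gives $|\nabla^kT_rv(x)|\leq c\fint_{B^x}|D^kv|$, and by \eqref{E} and \eqref{jensen}
$$
E(\nabla^kT_rv(x))\leq c|\delta(x)|^{-n}\mu(B^x).
$$
Each $y\in B^x$ satisfies $\frac12|\delta(x)|\leq|\delta(y)|\leq\frac32|\delta(x)|$ and lies in $S_r'=\{y\colon0<||y|-r|<4h\}$. Therefore
$$
E(\nabla^kT_rv(x))\leq c\int_{S_r'}|\delta(y)|^{-n}\,\mathbf 1_{\{|x-y|<2|\delta(y)|\}}\dd\mu(y).
$$
Take the $\LL^p$ norm in $x$ by Minkowski's inequality. Since $|\delta(y)|\geq\frac18||y|-r|$ on $S_r'$, we obtain
$$
\Lambda(v,r)\leq c\int_{S_r'}|\delta(y)|^{-n+n/p}\dd\mu(y)\leq c\int_{S_r'}\bigl||y|-r\bigr|^{\sigma-1}\dd\mu(y).
$$
Now integrate in $r$, using Tonelli's theorem and $\int_{-4h}^{4h}|t|^{\sigma-1}\dd t=ch^\sigma$.
\end{proof}

The last integral is finite precisely because $p<\frac{n}{n-1}$, which explains the range of exponents in (H2).

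\runin{Comparison and excess decay.}
In the next two propositions $(u_j)$ is minimizing on $B_4$ with limit $u$. For a given $a\in\mm$ we abbreviate
$$
e=\fint_{B_4}E(D^ku-a).
$$

\begin{proposition}\label{comparison}
If $|a|\leq m+2$, $e\leq1$ and $0<h\leq\frac18$, then
\begin{equation}\label{key}
\int_{B_1}E(D^ku-a)\leq\limsup_{j\to\infty}\int_{B_1}E(\nabla^ku_j-a)\dd x\leq c\Bigl(\sup_{B_3}|\nabla^ku^h-a|^2+h^\sigma e\Bigr).
\end{equation}
In particular,
\begin{equation}\label{rough}
\limsup_{j\to\infty}\int_{B_1}E(\nabla^ku_j-a)\dd x\leq ce.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality in \eqref{key} is lower semicontinuity. For the second, pass to a subsequence along which the upper limit is a limit. Choose a polynomial $P$ with $\nabla^kP=a$ such that $v=u-P$ satisfies $\nabla^iv^h(0)=0$ for $i<k$, and put $v_j=u_j-P$.

By Lemma \ref{smoothing}(c) and Fatou's lemma, $\liminf_j\Lambda(v_j,r)<\infty$ for almost all $r\in(1,2)$. Also by Lemma \ref{smoothing}(c), $\Lambda(v,r)\leq ch^\sigma e$ on a set of radii of positive measure. So we can fix $r$ and a further subsequence with
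\begin{equation}\label{radius}
\sup_j\Lambda(v_j,r)<\infty,\qquad\Lambda(v,r)\leq ch^\sigma e.
\end{equation}

Fix $\eta\in\CC_c^\infty(B_3)$ with $\eta=1$ on $B_{5/2}$, and put $\psi_j=\eta T_rv_j$ and $\psi=\eta T_rv$. By Lemma \ref{smoothing}(b), the map equal to $v_j$ in $B_r$ and to $\psi_j$ outside belongs to $\WW_0^{k,q}(B_3)$. Apply \eqref{lower} to it, and then \eqref{min} on $B_r$ with $\varphi=T_rv_j-v_j$:
\begin{align*}
\frac1c\int_{B_1}E(\nabla^kv_j)\dd x&\leq\int_{B_r}F_a(\nabla^kv_j)\dd x+\int_{B_3\setminus B_r}F_a(\nabla^k\psi_j)\dd x\\
&\leq\int_{B_3}F_a(\nabla^k\psi_j)\dd x+\omega_j.
\end{align*}

Since $v_j\to v$ in $\LL^1(B_4)$, Lemma \ref{smoothing}(a) shows that $\nabla^k\psi_j\to\nabla^k\psi$ pointwise off $\partial B_r$ and uniformly off $S_r$. On $S_r$ the functions $F_a(\nabla^k\psi_j)$ are bounded in $\LL^{p/q}$, by \eqref{upper} and \eqref{radius}. As $p>q$, Vitali's theorem shows that the right side converges to $\int_{B_3}F_a(\nabla^k\psi)\dd x$.

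We have $\psi=T_rv$ on $S_r$ and $\psi=\eta v^h$ elsewhere. Hence \eqref{upper} and H\"older's inequality give
$$
\int_{B_3}F_a(\nabla^k\psi)\dd x\leq c\bigl(\Lambda(v,r)+\Lambda(v,r)^q\bigr)+c\int_{B_3}|\nabla^k(\eta v^h)|^2\dd x.
$$
The first term is at most $ch^\sigma e$, by \eqref{radius} and $h^\sigma e\leq1$. The second is at most $c\sup_{B_3}|\nabla^kv^h|^2$, by Taylor's formula at $0$. Since $\nabla^kv^h=\nabla^ku^h-a$, this proves \eqref{key}.

For $h=\frac18$ we have $\sup_{B_3}|\nabla^ku^h-a|\leq c\fint_{B_4}|D^ku-a|\leq c\sqrt e$ by \eqref{jensen}, and \eqref{rough} follows.
\end{proof}

\begin{proposition}\label{decay}
There are $\tau,\varepsilon_0\in(0,1)$ and $c_0>0$, with the same dependence as $c$, such that if $|a|\leq m+1$ and $e\leq\varepsilon_0$, then some $a'\in\mm$ satisfies
$$
|a'-a|\leq c_0\sqrt e\qquad\text{and}\qquad\fint_{B_\tau}E(D^ku-a')\leq\frac e4.
$$
\end{proposition}

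\begin{proof}
We shall choose $\tau\leq\frac18$, then $h\leq\tau/8$, and finally $\varepsilon_0\leq h^{2n+2}$. The constants $c$ do not depend on these choices.

Let $\varphi\in\CC_c^\infty(B_1)$ with $|\nabla^k\varphi|\leq1$, and let $0<t<1$. By \eqref{min} for $t\varphi$ and by \eqref{taylor},
$$
-\omega_j\leq t\int_{B_1}F''(a)[\nabla^ku_j-a,\nabla^k\varphi]\dd x+ct\int_{B_1}E(\nabla^ku_j-a)\dd x+ct^2.
$$
Let $j\to\infty$ using \eqref{rough}, divide by $t$, and let $t\to0$. Doing the same for $-\varphi$, we find by homogeneity
$$
\Bigl|\int_{B_1}F''(a)[D^ku-a,\nabla^k\varphi]\Bigr|\leq ce\sup|\nabla^k\varphi|\qquad\text{for all }\varphi\in\CC_c^\infty(B_1).
$$
By the Hahn--Banach and Riesz theorems, the integral equals $\int\nabla^k\varphi\cdot\mathrm d\nu$ for a measure $\nu$ with $|\nu|(B_1)\leq ce$. Testing with $\varphi^h$ gives
$$
\int F''(a)[\nabla^ku^h-a,\nabla^k\varphi]\dd x=\int\nu^h\cdot\nabla^k\varphi\dd x\qquad\text{for all }\varphi\in\CC_c^\infty(B_{3/4}).
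$$
Here $\|\nu^h\|_{\CC^1(B_{3/4})}\leq ch^{-n-1}e\leq c\sqrt e$. Moreover $\|\nabla^ku^h-a\|_{\LL^1(B_{3/4})}\leq c\sqrt e$ by \eqref{jensen}. By Poincar\'e's inequality we can therefore write $\nabla^ku^h-a=\nabla^kw$ with $\|w\|_{\LL^1(B_{3/4})}\leq c\sqrt e$. In view of \eqref{LH}, estimate \eqref{schauder} applies and yields
$$
\|\nabla^ku^h-a\|_{\CC^{0,1/2}(B_{1/2})}\leq c\sqrt e.
$$

Put $a'=\nabla^ku^h(0)$. By the last estimate and \eqref{E},
$$
|a'-a|\leq c_0\sqrt e,\qquad\sup_{B_{3\tau}}|\nabla^ku^h-a'|^2\leq c\tau e,\qquad e':=\fint_{B_{4\tau}}E(D^ku-a')\leq c\tau^{-n}e.
$$
If $\varepsilon_0$ is small enough, then $|a'|\leq m+2$ and $e'\leq1$. We may then apply \eqref{key} to the sequence $\tau^{-k}u_j(\tau\,\cdot\,)$, with $a'$ and $h/\tau$ in place of $a$ and $h$. Scaling back, we obtain
$$
\fint_{B_\tau}E(D^ku-a')\leq c\Bigl(\sup_{B_{3\tau}}|\nabla^ku^h-a'|^2+(h/\tau)^\sigma e'\Bigr)\leq c\bigl(\tau+h^\sigma\tau^{-n-\sigma}\bigr)e.
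$$
It remains to choose $\tau$ with $c\tau\leq\frac18$, and then $h$ with $ch^\sigma\tau^{-n-\sigma}\leq\frac18$.
\end{proof}

\runin{Proof of Theorem \ref{main}.}
Let $(u_j)$ be the sequence from Proposition \ref{sequence}. After rescaling, Propositions \ref{comparison} and \ref{decay} apply on every ball in $\Omega$. Choose $\varepsilon_m$ with $2^n\varepsilon_m\leq\varepsilon_0$ and $2c_0\sqrt{2^n\varepsilon_m}\leq1$. Assume \eqref{small} and put $U=B_{r/2}(x_0)$.

\smallskip
\textit{Step 1: H\"older continuity of $\nabla^k\bar u$.} Fix $x\in U$, and put $s_i=(\tau/4)^ir/2$ and $a_0=(D^k\bar u)_B$. Since $B_{s_0}(x)\subset B$, induction with Proposition \ref{decay} produces $a_i\in\mm$ with
$$
\fint_{B_{s_i}(x)}E(D^k\bar u-a_i)\leq4^{-i}2^n\varepsilon_m,\qquad|a_{i+1}-a_i|\leq c_02^{-i}\sqrt{2^n\varepsilon_m}.
$$
The increments sum to at most $1$, so the condition $|a_i|\leq m+1$ persists. Define $\gamma\in(0,1)$ by $(\tau/4)^\gamma=\frac12$. By \eqref{jensen},
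$$
\fint_{B_s(x)}|D^k\bar u-a_i|\leq c(s/r)^\gamma\qquad\text{for }s_{i+1}<s\leq s_i.
$$
This holds for every $x\in U$. Hence $D^k\bar u$ is absolutely continuous on $U$, with $|\nabla^k\bar u|\leq m+1$, and its mean oscillation on balls of radius $s$ is uniformly $O(s^\gamma)$. By \textsc{Campanato}'s characterization of H\"older continuity \cite{Ca}, $\bar u\in\CC^{k,\gamma}_{\mathrm{loc}}(U)$.

\smallskip
\textit{Step 2: The Euler--Lagrange system on $U$.} Let $K\subset U$ be a closed ball. For small $s$, cover it by $O(s^{-n})$ balls $B_s(x)$ with $x\in K$. Estimate \eqref{rough} on $B_{4s}(x)$ with $a=\nabla^k\bar u(x)$, together with \eqref{E} and Step 1, gives
$$
\limsup_{j\to\infty}\int_{B_s(x)}E(\nabla^ku_j-\nabla^k\bar u)\dd y=O(s^{n+2\gamma})
$$
uniformly in $x\in K$. Summing, letting $s\to0$ and using \eqref{jensen}, we see that $\nabla^ku_j\to\nabla^k\bar u$ in $\LL^1(K)$.

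For fixed $\varphi\in\CC_c^\infty(U)$, the integrand in \eqref{min} vanishes off the support of $\varphi$, and by \eqref{LH} its modulus is at most a multiple of $1+|\nabla^ku_j|$. Vitali's theorem therefore gives $\int_U(F(\nabla^k\bar u+\nabla^k\varphi)-F(\nabla^k\bar u))\dd x\geq0$. Consequently
\begin{equation}\label{EL}
\int_UF'(\nabla^k\bar u)[\nabla^k\varphi]\dd x=0\qquad\text{for all }\varphi\in\CC_c^\infty(U).
\end{equation}

\smallskip
\textit{Step 3: Higher regularity.} Suppose that $\bar u\in\CC^{k,\alpha}_{\mathrm{loc}}(U)$ for some $\alpha\in(0,1)$, and let $\xi$ be a unit vector. By \eqref{EL}, on any ball compactly contained in $U$ and for small $t$, the difference quotient $w_t=(\bar u(\cdot+t\xi)-\bar u)/t$ solves the linear system with $f=0$ and
$$
\mathbb A_t(x)=\int_0^1F''\bigl((1-s)\nabla^k\bar u(x)+s\nabla^k\bar u(x+t\xi)\bigr)\dd s.
$$
By \eqref{LH} and (H1), these coefficients are elliptic and bounded in $\CC^{0,\alpha}$, uniformly in $t$. The $w_t$ are uniformly bounded, so \eqref{schauder} bounds them locally in $\CC^{k,\alpha}$. Hence $\bar u\in\CC^{k+1,\alpha}_{\mathrm{loc}}(U)$. We use this first with $\alpha=\gamma$. Then $\nabla^k\bar u$ is locally Lipschitz, and we can use it again with every $\alpha<1$.

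\smallskip
Finally, at almost every $x_0\in\Omega$ the differentiation theorem for measures gives $\fint_{B_r(x_0)}|D^k\bar u-\nabla^k\bar u(x_0)|\to0$ as $r\to0$, where $\nabla^k\bar u$ is the density of $D^k\bar u$. At such a point \eqref{small} holds with $m=|\nabla^k\bar u(x_0)|+1$ and small $r$. The union of the corresponding balls $B_{r/2}(x_0)$ is open and has full measure in $\Omega$. \qed

\runin{A remark on one dimension.}
The range in (H2) presupposes $n\geq2$. If one admits $n=1$ and any $q<\infty$, the theorem still holds, by convexity. In this case $F-\ell E$ is convex, so $F_b\geq E/c$ for $|b|\leq m+1$. Rescale $B$ to $(-1,1)$, and put $a=(D^k\bar u)_B$ and $z_j=u_j^{(k)}-a$.

The boundary condition prescribes only the moments of order less than $k$ of $z_j$, and the infimum of $\int_\Omega F_a(z)\dd x$ is a finite convex function of these moments. A subgradient provides a polynomial $\pi$ of degree less than $k$ such that $z_j$ minimizes $\int_\Omega(F_a(z)-\pi\cdot z)\dd x$ over all of $\LL^q$, up to $\omega_j$. Comparing with $(1-\eta)z_j+\eta\zeta$, where $0\leq\eta\leq\mathbf 1_B$ and $\zeta$ is bounded, gives
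$$
\int_B\eta\bigl(F_a(z_j)-\pi\cdot z_j\bigr)\dd x\leq\int_B\eta\bigl(F_a(\zeta)-\pi\cdot\zeta\bigr)\dd x+\omega_j.
$$
If $s=\sup_B|\pi|>0$, take a fixed cut-off $\eta$ and $\zeta=t\pi/s$ with $0<t\leq1$. Since $F_a\geq0$ and $s^2\leq c\int\eta|\pi|^2$, letting $j\to\infty$ yields $ts\leq c(t^2+s\sqrt{\varepsilon_m})$. The choice $t=2c\sqrt{\varepsilon_m}$ shows that $s\leq4c^2\sqrt{\varepsilon_m}$. For small $\varepsilon_m$, the inverse function theorem thus provides $\zeta\in\CC^{1,1}(B)$ with $|\zeta|\leq1$ and $F_a'(\zeta)=\pi$. With this $\zeta$ and $\eta=\mathbf 1_B$, the inequality reads $\int_BF_{a+\zeta}(z_j-\zeta)\dd x\leq\omega_j$. Hence $z_j\to\zeta$ in $\LL^1(B)$, and $\bar u\in\CC^{k+1,1}(B)$.

\end{document}
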